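\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Framings and the Casson-Walker-Lescop invariant]{Framings, Seifert surfaces and the Casson-Walker-Lescop invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula that expresses the Casson-Walker-Lescop invariant of a closed $3$-manifold through the linking matrix and the Conway polynomials of a surgery presentation. The two sides satisfy the same differential equation in the framings, and they agree at the framing induced by a Seifert surface. On the topological side, both facts come from Walker's formula for surgery on a single knot. The argument involves no computation with the Kontsevich integral or the multivariable Alexander polynomial. It also gives a closed expression for the link invariants that appear in the formula.
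\end{abstract}

\maketitle

\section{Introduction}

The Casson invariant of integral homology spheres \cite{AM} has been extended twice. K.~Walker constructed an invariant $\lambda_W$ of rational homology spheres, which is governed by a formula for surgery on one knot \cite{Walker}. C.~Lescop then defined the \emph{Casson-Walker-Lescop invariant} $\lambda_L$ of an arbitrary closed oriented $3$-manifold directly from a surgery presentation \cite{Lescop}.

Lescop's definition involves the multivariable Alexander polynomial, and she deduced from it a formula in terms of the Conway polynomial \cite[Prop.~1.7.8 and \S 6.4]{Lescop}. A.~Casejuane and J.-B.~Meilhan \cite{CM} obtained the integral case of that formula by another route. They start from the identification of $\lambda_L$ with the degree one part of the LMO invariant \cite{LMMO,HB}, and compute the relevant coefficients of the Kontsevich integral. The purpose of this paper is a shorter and more elementary proof of their main theorem.

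\begin{thm}[Thm.~\ref{thm:main}]\label{thm1}
For every framed oriented link $L$ in $S^3$ with $n$ components and linking matrix $\LL$, the manifold $S^3_L$ obtained by surgery on $L$ satisfies
$$\lambda_L(S^3_L)=\frac{(-1)^{\sigma_-(L)}\det\LL}{8}\,\sigma(L)
+(-1)^{n+\sigma_-(L)}\sum_{k=1}^n\sum_{\substack{I\subset\{1,\dots,n\}\\ |I|=k}}(-1)^{n-k}\det\LL_{\check I}\;\mu_k(L_I).$$
Here
\begin{itemize}
\item $L_I$ is the sublink indexed by $I$, and $\LL_{\check I}$ is the linking matrix of the complementary sublink,
\item $\sigma(L)$ is the signature of $\LL$ and $\sigma_-(L)$ is its number of negative eigenvalues,
\item $\mu_k$ is the explicit expression in framings, linking numbers and Conway coefficients given in Definition \ref{def:mu}.
\end{itemize}
\end{thm}

Write $f_i$ for the framings, $l_{i,j}$ for the linking numbers and $c_k$ for the coefficient of $z^k$ in the Conway polynomial. The first two invariants are, as in \cite{CM},
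\begin{align}
\mu_1(K_1)&=\tfrac1{24}f_1^2-c_2(K_1)+\tfrac1{12},\label{eq:mu1}\\
\mu_2(L)&=\tfrac1{12}l_{1,2}^3+\tfrac1{12}(f_1+f_2)\,l_{1,2}^2+l_{1,2}\Big(c_2(K_1)+c_2(K_2)-\tfrac1{12}\Big)-c_3(L).\label{eq:mu2}
\end{align}
Only one family $(\mu_k)$ can satisfy Theorem \ref{thm1} (Remark \ref{rem:unique}). The recursive expression for it printed in \cite{CM} needs a correction, already for $k=3$ (Remark \ref{rem:correction}), and Definition \ref{def:mu} supplies the correct one.

The idea of the proof is to fix the link and let the framings vary. Following S.~Matveev and M.~Polyak \cite{MP}, we use the normalization
\begin{equation}\label{eq:F}
F(L):=(-1)^{\sigma_-(L)}\lambda_L(S^3_L)-\tfrac18\,\sigma(L)\det\LL ,
\end{equation}
which is a polynomial in the framings. Let $L_{\check i}$ be $L$ without its $i$th component, and let $L^s$ be $L$ with the \emph{Seifert framing} $f_i=-\sum_{j\ne i}l_{i,j}$.

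\begin{thm}[Props.~\ref{prop:derivative} and \ref{prop:seifert}]\label{thm2}
For every link $L$ with $n\ge1$ components,
$$\frac{\partial F(L)}{\partial f_i}=F(L_{\check i})-\frac{\det\LL}{12}
\qquad\text{and}\qquad
F(L^s)=(-1)^{n-1}\Big(c_{n+1}(L)-\frac{c_{n-1}(L)}{12}\Big).$$
\end{thm}

These two identities determine $F$ by induction on $n$. Theorem \ref{thm1} thus reduces to checking them for the proposed formula, which takes two determinant expansions and a count on three graphs.

\begin{remark}\label{rem:inputs}
We quote two facts about the invariant itself, both stated in Section \ref{sec:cwl}. One is Walker's formula for a single knot. The other is that $\lambda_L$ extends Walker's invariant in such a way that $F$ is polynomial in the framings. This is visible from the shape of Lescop's definition, and we use none of the coefficients of her polynomial. It also follows from the result of \cite{LMMO,HB} on which \cite{CM} is based, since each degree of the Kontsevich integral is polynomial in the framings. We use no result of \cite{CM}. Their second theorem, which concerns the Kontsevich integral, is neither needed nor reproved here.
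\end{remark}

Several ingredients have appeared before. S.~Garoufalidis \cite{Garoufalidis} derived from Lescop's explicit definition a three-term relation, which is a finite difference form of the first identity of Theorem \ref{thm2}. J.~Johannes \cite{Johannes} used polynomiality in the framings to pass from rational homology spheres to all $3$-manifolds. He also observed that the Seifert framing isolates $c_{n+1}(L)$ in Lescop's Conway polynomial formula. In those papers a global surgery formula is the starting point, whereas here it is the conclusion. The relation between surgery on $L^s$ and the Conway polynomial is found in the work of M.~Farber and V.~Turaev \cite{FT}, and our handling of Seifert matrices is close to \cite{Levine} and \cite{CochranMelvin}. The case $n=2$ of Theorem \ref{thm1} is the main result of \cite{MP}.

\medskip
Section 2 collects the notation and the quoted results. Theorem \ref{thm2} is proved in Section 3. Section 4 defines the invariants $\mu_n$ and establishes two identities for them, and Section 5 completes the proof of Theorem \ref{thm1}.

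\section{Preliminaries}

\subsection{Conventions and notation}

Manifolds and links are oriented, and framings are integers. For a framed link $L=K_1\cup\dots\cup K_n$ in $S^3$, we put $N=\{1,\dots,n\}$ and $l_{i,i}=f_i$, so that $\LL=(l_{i,j})$. The empty matrix has determinant $1$. The linking matrix of $L^s$ is denoted by $\LL^s$, and its rows sum to zero. Sublinks always keep their framings. In particular $L^s_I$ carries the framings of $L^s$, and not its own Seifert framing.

A principal minor of $\LL$ is a nonzero polynomial in $f_1,\dots,f_n$. So a polynomial identity in the framings holds everywhere if it holds at the integer points where a given principal minor is nonzero. We then say that it holds \emph{by density}.

Suppose that $\det\LL\neq0$. Let $a,b$ be disjoint curves in $S^3\setminus L$, and let $v_a,v_b$ be their vectors of linking numbers with the components of $L$. Their linking number in $S^3_L$ is
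\begin{equation}\label{eq:lk}
\lk(a,b)-v_a^T\,\LL^{-1}v_b .
\end{equation}
Indeed, in terms of meridians, $b=\lk(a,b)m_a+\sum_i(v_b)_im_i$ in $H_1(S^3_L\setminus a;\mathbb Q)$, and the surgery imposes the relations $\sum_jl_{i,j}m_j=-(v_a)_im_a$.

\subsection{The Conway polynomial}

Put $z=t^{1/2}-t^{-1/2}$. If $V$ is a Seifert matrix of a connected Seifert surface for $L$, the Conway polynomial of $L$ is
\begin{equation}\label{eq:conway}
\nabla_L(z)=\det\big(t^{-1/2}V-t^{1/2}V^T\big)=c_{n-1}(L)z^{n-1}+c_{n+1}(L)z^{n+1}+\cdots ,
\end{equation}
see \cite[Ch.~8]{Lickorish}. Recall that $c_0=1$ for a knot and $c_1=l_{1,2}$ for a $2$-component link. For an $n$-component link we set
$$\gamma(L):=c_{n+1}(L)-\tfrac1{12}\,c_{n-1}(L).$$

A null-homologous knot in a rational homology sphere has Seifert matrices with rational entries. The determinant in \eqref{eq:conway} is then its Alexander polynomial $\Delta(t)$, normalized by $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$.

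\subsection{The Casson-Walker-Lescop invariant}\label{sec:cwl}

For coprime integers $p>0$ and $q$, let $s(q,p)$ be the Dedekind sum \cite{RG}. It is odd in $q$, and $s(q,p)=s(q',p)$ whenever $qq'\equiv1 \pmod p$. For $q>0$ it satisfies the reciprocity law
\begin{equation}\label{eq:rec}
s(q,p)+s(p,q)=-\frac14+\frac1{12}\Big(\frac pq+\frac qp+\frac1{pq}\Big).
\end{equation}

Walker's surgery formula can be stated as follows, with $\lambda_W$ normalized to be twice the Casson invariant on integral homology spheres.

\begin{theorem}[{Walker \cite[Ch.~4 and 5]{Walker}}]\label{thm:walker}
Let $X$ be the exterior of a knot $K$ in a rational homology sphere. Let $(x,y)$ be a basis of $H_1(\partial X;\mathbb Z)$, oriented like a meridian-longitude pair, such that $y=0$ in $H_1(X;\mathbb Q)$. There are constants $\alpha,\beta$ such that, for all coprime $p>0$ and $q$, the Dehn filling of $X$ along $px+qy$ has Walker invariant
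$$\alpha+\beta\,\frac qp-s(q,p).$$
If $K$ is null-homologous and $(x,y)$ is its meridian and preferred longitude, then $\beta=\Delta''(1)$.
\end{theorem}

\begin{theorem}[{Lescop \cite[\S\S 1.4--1.5]{Lescop}}]\label{thm:lescop}
The invariant $\lambda_L$ of closed oriented $3$-manifolds equals $\frac12|H_1(M)|\lambda_W(M)$ on a rational homology sphere $M$. For a fixed unframed link, the quantity $F(L)$ of \eqref{eq:F} is a polynomial function of $f_1,\dots,f_n$.
\end{theorem}

The second assertion is read off the definition \cite[1.4.8]{Lescop}. For integral framings, it presents $F(L)$ as a sum of polynomials in the entries of $\LL$, some of them multiplied by invariants of unframed sublinks. The first assertion gives $F(\emptyset)=0$ and
\begin{equation}\label{eq:FW}
F(L)=\tfrac12\det\LL\,\Big(\lambda_W(S^3_L)-\tfrac14\sigma(L)\Big)\qquad\text{if }\det\LL\neq0 .
\end{equation}

\subsection{Rooted forests}

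For $\emptyset\ne I\subset N$, a \emph{forest rooted at $I$} is a forest with vertex set $N$ in which each tree contains exactly one element of $I$. Its weight is the product of the $l_{i,j}$ over its edges $\{i,j\}$. Let $T(I)$ be the sum of the weights of all such forests. The matrix-tree theorem for principal minors \cite{Chaiken} says that
\begin{equation}\label{eq:forest}
T(I)=\det\big(-\LL^s_{\check I}\big)=(-1)^{n-|I|}\det\LL^s_{\check I}.
\end{equation}

\section{Dependence on the framings}

Both halves of Theorem \ref{thm2} come from one computation.

\subsection{A single surgery}

\begin{lemma}\label{lem:one}
Let $L=L'\cup K$, where the linking matrix $\LL'$ of $L'$ is nonsingular, and put $r=\det\LL/\det\LL'$. There is a number $C$, independent of the framing $f$ of $K$, such that
$$F(L)=r\,F(L')+\Big(C-\frac{r^2}{24}\Big)\det\LL' .$$
If $K$ is null-homologous in $S^3_{L'}$, with Alexander polynomial $\Delta$, then $C=\frac12\Delta''(1)-\frac1{12}$.
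\end{lemma}

\begin{proof}
Let $v$ be the vector of linking numbers of $K$ with $L'$. Then $r=f-v^T(\LL')^{-1}v$, and $\LL$ is congruent over $\mathbb Q$ to $\LL'\oplus(r)$. Both sides of the claimed identity are polynomials in $f$, so it suffices to treat the case $r>0$. In that case $\sigma(L)=\sigma(L')+1$.

Let $X$ be the exterior of $K$ in $S^3_{L'}$, with meridian $m$ and framing curve $b$. By \eqref{eq:lk}, we have $b=rm$ in $H_1(X;\mathbb Q)$. Fix a basis $(x,y)$ as in Theorem \ref{thm:walker}, and write $m=p_0x+q_0y$ and $b=px+qy$. Changing the signs of $x$ and $y$ if necessary, we have
$$p_0>0,\qquad p=rp_0>0,\qquad p_0q-q_0p=1 .$$
The last equality gives $s(q,p)=s(p_0,p)$ and $s(q_0,p_0)=-s(p,p_0)$. Hence, by Theorem \ref{thm:walker} and \eqref{eq:rec},
$$\lambda_W(S^3_L)-\lambda_W(S^3_{L'})=\frac{\beta}{pp_0}-s(p_0,p)-s(p,p_0)=\frac14-\frac r{12}+\frac{2C}r ,$$
where $2C=(\beta-\frac1{12})/p_0^2-\frac1{12}$ does not depend on $f$. Substituting in \eqref{eq:FW}, the term $\frac14$ cancels the change of signature, and we obtain the identity. If $K$ is null-homologous, we can take $p_0=1$ and $\beta=\Delta''(1)$.
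\end{proof}

\begin{proposition}\label{prop:derivative}
For every framed link $L$ and every $i\in N$,
$$\frac{\partial F(L)}{\partial f_i}=F(L_{\check i})-\frac{\det\LL}{12}.$$
\end{proposition}

\begin{proof}
When $\det\LL_{\check i}\neq0$, differentiate Lemma \ref{lem:one} with $K=K_i$, using $\partial r/\partial f_i=1$. The general case follows by density.
\end{proof}

\subsection{The Seifert framing}

\begin{proposition}\label{prop:seifert}
For every link $L$ with $n\ge1$ components, $F(L^s)=(-1)^{n-1}\gamma(L)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a connected Seifert surface for $L$. The push-off of $K_i$ into $\Sigma$ is homologous to $-\sum_{j\ne i}K_j$ in the complement of $K_i$, so $\Sigma$ induces the framings of $L^s$. Cut $\Sigma$ along a simple closed curve $K_0$ into a surface $\Sigma_0$ with boundary $K_0$ and a planar surface $Q$ containing $\partial\Sigma$. Give $K_0$ the framing $0$, which is the one induced by $\Sigma$, and let $L'=L^s_{\check n}$.

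Sliding $K_n$ once over each of $K_1,\dots,K_{n-1}$, along $Q$, turns it into the framed knot $K_0$. Handle slides preserve the surgered manifold and the integral congruence class of the linking matrix. Therefore
$$F(L^s)=F(L'\cup K_0).$$

Now keep the link $L'\cup K_0$ and the framing of $K_0$ fixed, and let the framings of $L'$ vary. Let $V$ be the Seifert matrix of $\Sigma_0$ in $S^3$, for some basis of $H_1(\Sigma_0)$. Let $B$ be the matrix of linking numbers of this basis with $K_1,\dots,K_{n-1}$, and set
$$D(t):=\det\begin{pmatrix}t^{-1/2}V-t^{1/2}V^T&-zB\\ B^T&\LL'\end{pmatrix}.$$
Suppose that $\det\LL'\ne0$. The knot $K_0$ bounds $\Sigma_0$ in $S^3_{L'}$, where its Seifert matrix is $V-B(\LL')^{-1}B^T$ by \eqref{eq:lk}. Taking the Schur complement of $\LL'$ gives $D(t)=\Delta(t)\det\LL'$, with $\Delta$ the Alexander polynomial of $K_0$ in $S^3_{L'}$. Since $K_0$ has framing $0$ and linking number $0$ with each component of $L'$, Lemma \ref{lem:one} applies with $r=0$. It yields
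\begin{equation}\label{eq:D}
F(L'\cup K_0)=\tfrac12D''(1)-\tfrac1{12}D(1).
\end{equation}
By density, \eqref{eq:D} holds for all framings of $L'$.

Return to the framings induced by $\Sigma$. The basis of $H_1(\Sigma_0)$ and the push-offs of $K_1,\dots,K_{n-1}$ form a basis of $H_1(\Sigma)$. These push-offs are disjoint from each other and from $\Sigma_0$, so the Seifert matrix of $\Sigma$ is $\left(\begin{smallmatrix}V&B\\ B^T&\LL'\end{smallmatrix}\right)$. Factoring $-z$ out of the last $n-1$ rows in \eqref{eq:conway}, we find $\nabla_L(z)=(-z)^{n-1}D(t)$. Thus
$$D(t)=(-1)^{n-1}\big(c_{n-1}(L)+c_{n+1}(L)z^2+\cdots\big).$$
As $z^2=t-2+t^{-1}$, the right-hand side of \eqref{eq:D} equals $(-1)^{n-1}\gamma(L)$.
\end{proof}

\section{The $\mu_n$ invariants}

We use the path products of \cite{CM}, which go back to \cite[\S 1.7]{Lescop}.

\begin{notation}
For $i,j\in N$, possibly equal, and $I\subset N\setminus\{i,j\}$, set
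$$\cL_{i,j,I}:=\sum l_{i,i_1}l_{i_1,i_2}\cdots l_{i_k,j},$$
summed over all orderings $(i_1,\dots,i_k)$ of $I$. In particular $\cL_{i,j,\emptyset}=l_{i,j}$. We write $\cL_{i,I}$ for $\cL_{i,i,I}$, so that $\cL_{i,\emptyset}=f_i$.
\end{notation}

\begin{definition}\label{def:mu}
For a framed link $L$ with $n\ge1$ components, set
$$\mu_n(L):=\tfrac1{24}\,\Theta(L)-W(L),$$
where
\begin{align}
\Theta(L)&:=\sum_{i}\ \sum_{I_1\sqcup I_2=N\setminus\{i\}}\cL_{i,I_1}\cL_{i,I_2}
+\sum_{i\ne j}\ \sum_{I_1\sqcup I_2\sqcup I_3=N\setminus\{i,j\}}\cL_{i,j,I_1}\cL_{i,j,I_2}\cL_{i,j,I_3},\label{eq:Theta}\\
W(L)&:=\sum_{\emptyset\ne J\subset N}\gamma(L_J)\prod_{i\in N\setminus J}\Big(-\sum_{j\in J}l_{i,j}\Big).\label{eq:W}
\end{align}
In \eqref{eq:Theta}, the pairs $(i,j)$ and the decompositions are ordered, and parts may be empty.
\end{definition}

\subsection{Cases $n=1$ and $2$}

For a knot, $\Theta=f_1^2$ and $W=c_2(K_1)-\frac1{12}$, which gives \eqref{eq:mu1}. For two components, $\Theta=2(f_1+f_2)l_{1,2}^2+2l_{1,2}^3$ and
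$$W=\gamma(L)-l_{1,2}\big(\gamma(K_1)+\gamma(K_2)\big)=c_3(L)-l_{1,2}\Big(c_2(K_1)+c_2(K_2)-\tfrac1{12}\Big),$$
which gives \eqref{eq:mu2}.

\subsection{General case}

The invariant $W$ does not depend on the framings. In $\Theta$, the framing $f_i$ occurs only through the factors $\cL_{i,\emptyset}$. Hence, for all $n\ge 1$,
\begin{equation}\label{eq:dmu}
\frac{\partial\mu_n(L)}{\partial f_i}=\frac1{12}\,\cL_{i,N\setminus\{i\}} .
\end{equation}
The next two lemmas deal with the Seifert framing. Sums over $I$ range over the nonempty subsets of $N$.

\begin{lemma}\label{lem:W}
We have $\sum_I T(I)\,W(L_I)=\gamma(L)$.
\end{lemma}

\begin{proof}
Fix $J\ne\emptyset$, and put $d_i=\sum_{j\in J}l_{i,j}$ for $i\notin J$. By \eqref{eq:forest} and \eqref{eq:W}, the coefficient of $\gamma(L_J)$ in the sum is
$$\sum_{I\supset J}\det\big(-\LL^s_{\check I}\big)\prod_{i\in I\setminus J}(-d_i)=\det\Big(-\LL^s_{\check J}-\operatorname{diag}(d_i)_{i\notin J}\Big).$$
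The rows of the last matrix sum to zero. Its determinant is therefore $0$ if $J\ne N$, and it is $1$ if $J=N$.
\end{proof}

\begin{lemma}\label{lem:Theta}
We have $\sum_I T(I)\,\Theta(L^s_I)=0$.
\end{lemma}

\begin{proof}
The sum is a homogeneous polynomial of degree $n+1$ in the $l_{i,j}$ with $i<j$. Join each pair of distinct elements of $N$ by $n+1$ parallel edges, and attach a variable $x_e$ to each edge. Replace $l_{i,j}$ by the sum of the $x_e$ over the edges between $i$ and $j$. Then $f_i$ becomes $-\sum_{e\ni i}x_e$.

Let $\Gamma$ be a set of $n+1$ edges, seen as a graph with vertex set $N$, with $m_{i,j}$ edges between $i$ and $j$. The coefficient of $x_\Gamma=\prod_{e\in\Gamma}x_e$ is $\prod m_{i,j}!$ times the coefficient of $\prod l_{i,j}^{m_{i,j}}$. So it suffices to show that every $x_\Gamma$ has coefficient zero.

An occurrence of $x_\Gamma$ splits the edges of $\Gamma$ into a forest rooted at some $I$ and a term of $\Theta(L_I^s)$. In the first sum of \eqref{eq:Theta}, a nonempty part contributes an oriented cycle through $i$, and an empty part contributes one edge at $i$, with a minus sign. Thus $x_\Gamma$ occurs only if $\Gamma$ is connected. For connected $\Gamma$, we sort the occurrences by the number of factors $f_i$ they use.
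\begin{itemize}
\item[(0)] An ordered triple of paths from $i$ to some $j\ne i$, or an ordered pair of oriented cycles through $i$, which are otherwise disjoint. Each counts $+1$.
\item[(1)] A vertex $i$ and an edge $e$ at $i$, such that $\Gamma-e$ is connected and its unique cycle passes through $i$. Each counts $-4$, for the two orientations of the cycle and the two positions of the empty part.
\item[(2)] A vertex $i$ and an ordered pair $(e,e')$ of edges at $i$, such that $\Gamma-e-e'$ is a tree. Each counts $+1$.
\end{itemize}
In each case the remaining edges do form a forest rooted at $I$, where $I$ is the vertex set of the paths or cycles, or $I=\{i\}$ in case (2).

A connected graph with $n$ vertices and $n+1$ edges consists of trees attached to a core. The core is a theta graph, a figure-eight, or a dumbbell (two disjoint cycles joined by a path). In all three cases above, $i$ lies on two distinct cycles and has valence at least $3$ in the core. So a dumbbell contributes nothing, and otherwise $i$ is a branch vertex of the core. In (0), the paths or cycles make up the core. In (1), $e$ can be any edge of the core at $i$. In (2), $e$ and $e'$ can be any edges of the core at $i$ that lie on different branches of the theta graph, or on different cycles of the figure-eight. The contributions are therefore
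$$\begin{array}{l|ccc}
&(0)&(1)&(2)\\ \hline
\text{theta graph}&2\cdot3!=12&-4\cdot 6=-24&2\cdot3\cdot2=12\\
\text{figure-eight}&2\cdot2^2=8&-4\cdot4=-16&4\cdot2=8
\end{array}$$
and both rows sum to zero.
\end{proof}

\section{The surgery formula}

\subsection{Setup}

For a framed link $L$, put
$$G(L):=\sum_{\emptyset\ne I\subset N}(-1)^{|I|}\det\LL_{\check I}\;\mu_{|I|}(L_I).$$
This is a polynomial in the framings, and $G(\emptyset)=0$. Since $(-1)^n(-1)^{n-k}=(-1)^k$, the formula of Theorem \ref{thm1} says exactly that $F=G$.

\subsection{Statement and proof}

\begin{theorem}\label{thm:main}
For every framed oriented link $L$ in $S^3$,
$$\lambda_L(S^3_L)=(-1)^{\sigma_-(L)}\Big(\tfrac18\,\sigma(L)\det\LL+G(L)\Big).$$
\end{theorem}

Before the proof, we compare this statement with \cite{CM}.

\begin{remark}\label{rem:unique}
The coefficient of $\mu_n(L)$ in $G(L)$ is $(-1)^n$. By induction on $n$, at most one family of invariants satisfies the surgery formula. In particular, Definition \ref{def:mu} computes the sums of Kontsevich coefficients of \cite[Def.~4.3]{CM}, for which the formula is derived in \cite[\S 5]{CM}.
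\end{remark}

\begin{remark}\label{rem:correction}
In \cite[Thm.~4.10]{CM}, the invariant $\mu_n$ for $n\ge3$ is written as a polynomial in the entries of $\LL$ minus an invariant $U_{n+1}$, which is defined recursively in \cite[Def.~2.1]{CM}. The following example shows that this expression cannot be kept as printed.

Let $L$ consist of a knot $K_1$ and two meridians $K_2,K_3$ of it, with $l_{1,2}=l_{1,3}=1$ and all framings $0$. Then $S^3_L=S^1\times S^2$ for every $K_1$. Moreover $\det\LL_{\check I}=0$ for every proper subset $I$ containing $1$. So the surgery formula forces $\mu_3(L)$ to be independent of $K_1$. But $\nabla_L=z^2\nabla_{K_1}$, and the recursion gives $U_4(L)=c_2(K_1)-\frac16$. Definition \ref{def:mu} gives $W(L)=0$ and $\mu_3(L)=\frac1{12}$. In Lemma \ref{lem:W}, the correct recursion involves all rooted forests, whereas that of \cite{CM} involves only those with at most one edge.
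\end{remark}

It remains to check that $G$ satisfies the two identities of Theorem \ref{thm2}.

\begin{lemma}\label{lem:G}
For every link $L$ with $n\ge1$ components and every $i\in N$,
$$\frac{\partial G(L)}{\partial f_i}=G(L_{\check i})-\frac{\det\LL}{12}\qquad\text{and}\qquad G(L^s)=(-1)^{n-1}\gamma(L).$$
\end{lemma}

\begin{proof}
If $i\notin I$, then $f_i$ occurs only in $\det\LL_{\check I}$, and differentiation deletes the $i$th row and column. These terms add up to $G(L_{\check i})$. If $i\in I$, then $f_i$ occurs only in $\mu_{|I|}(L_I)$. By \eqref{eq:dmu}, these terms add up to
$$\frac1{12}\sum_{I\ni i}(-1)^{|I|}\,\cL_{i,I\setminus\{i\}}\det\LL_{\check I}=-\frac{\det\LL}{12}.$$
The last equality is the permutation expansion of $\det\LL$, with the permutations grouped by the support $I$ of the cycle containing $i$. This proves the first identity.

For the second, \eqref{eq:forest} and Lemmas \ref{lem:W} and \ref{lem:Theta} give
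$$G(L^s)=(-1)^n\sum_IT(I)\Big(\tfrac1{24}\Theta(L^s_I)-W(L_I)\Big)=(-1)^{n-1}\gamma(L).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $F=G$ by induction on the number of components. Both vanish on the empty link. For $n\ge1$, Proposition \ref{prop:derivative}, Lemma \ref{lem:G} and the induction hypothesis give
$$\frac{\partial}{\partial f_i}\big(F(L)-G(L)\big)=F(L_{\check i})-G(L_{\check i})=0\qquad\text{for all }i\in N.$$
So $F(L)-G(L)$ does not depend on the framings. It vanishes at the Seifert framing, by Proposition \ref{prop:seifert} and Lemma \ref{lem:G}.
\end{proof}

\end{document}
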